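# Interferometric imaging of faint sources using unheralded Gaussian entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shared entanglement can make separated telescopes more sensitive than classical local oscillators allow. However, heralded down-conversion, as demonstrated by Brown *et al.*, and teleportation over lossy links both give a Fisher information per mode of order $\bar n^2$, where $\bar n\ll1$ is the mean stellar photon number. This scaling needs no entanglement. We show theoretically that the same four-detector receiver reaches $\tfrac23\eta^{2/3}\bar n^{4/3}$, for any link transmission $\eta\gg\bar n$, when its reference is made by mixing weak squeezed vacuum with laser light. We prove that the coefficient is optimal among all Gaussian references read out by passive optics and pair coincidences. We also prove that no local receiver can improve the exponent $4/3$ with a fixed number of weakly squeezed, lossy modes.

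---

An optical interferometer forms an image from the mutual coherence of the fields at separated telescopes, and its resolution grows with their separation. Carrying starlight to a common beam combiner has so far confined that separation to a few hundred meters [1]. Measuring the fields where they arrive avoids the transport, but starlight is very dilute: a tenth-magnitude star supplies a 10 m aperture with about $\bar n=10^{-6}$ photons per mode [1]. Tsang showed that local measurements then yield a Fisher information of order $\bar n^2$ per mode, compared with order $\bar n$ for direct interference [2]. Gottesman, Jennewein, and Croke (GJC) recovered the linear scaling by giving the telescopes a path-entangled single photon as a reference [3].

Proposed entangled references fall into three main groups: 1) ideal single-photon or multiphoton states supplied in every mode [3–5], or Bell pairs held in quantum memories [6,7]; 2) heralded photons from a parametric process, as in the GJC imaging experiment of Brown *et al.* [8] and its memory-assisted successor [9]; and 3) two-mode squeezed vacuum used with homodyne detection [10–12]. The first group reaches linear scaling in principle, but needs deterministic non-Gaussian sources or gates at the bandwidth of the starlight. The other two are much easier to generate. The second is limited by multiple-pair emission and the third by loss, and both return to $\bar n^2$ scaling (Supplementary Material, Sec. B). Closest to the present work, Tang and Ou have analyzed realistic anti-correlated fields, including resonance fluorescence, as replacements for the ideal photon [13]. They note that heavy loss can remove the advantage over a coherent reference.

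In this Letter, we find the best scaling that weakly pumped down-conversion can provide in the presence of loss, and we give a scheme that attains it. The receiver is that of Ref. [8], and no herald is used. Squeezed vacuum enters one port of the source beam splitter and attenuated laser light enters the other. This combination is a known way to approximate NOON states and entangled coherent states [14–17]. What is new here, to our knowledge, is the sensitivity law obtained by matching this state to the brightness of the star, together with two proofs of its optimality.

We describe one temporal mode of starlight by operators $s_1$ and $s_2$ at the two telescopes. Its state is thermal, with

$$\langle s_1^\dagger s_1\rangle=\langle s_2^\dagger s_2\rangle=\bar n,\qquad \langle s_1^\dagger s_2\rangle=\bar n v. \tag{1}$$

By the van Cittert–Zernike theorem, the complex visibility $v$ is one Fourier component of the source intensity. We write $F$ for the Fisher information about $\operatorname{Re}v$ per mode, counting every mode whether or not it produces a click. A $\pi/2$ shift of the reference phase gives $\operatorname{Im}v$ instead. The observing time needed for a given precision is proportional to $1/F$. Our lower bound holds for every $|v|<1$. Upper bounds are evaluated at $v=0$, so they limit any guarantee that holds for all sources.

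Two reference modes $a_1$ and $a_2$ reach the telescopes with transmission $\eta$. Each is combined with the local starlight on a balanced beam splitter, and coincidences between the telescopes are recorded. Detector inefficiency is included in $\bar n$ and $\eta$. For a balanced reference, define

$$I=\langle a_k^\dagger a_k\rangle,\qquad \Gamma=\langle a_1^\dagger a_2\rangle,\qquad G=\langle a_1^\dagger a_2^\dagger a_2a_1\rangle ,$$

with $\Gamma$ real. The four coincidence rates are

$$R_{ij}=\tfrac14\left[\eta^2G+2\eta\bar nI+\bar n^2(1+|v|^2)\pm2\eta\bar n\Gamma\operatorname{Re}v\right], \tag{2}$$

where the sign depends on the detector pair. Rare coincidences accumulate with Poisson statistics, so they carry the information

$$F_2=\sum_{ij}\frac{(\partial R_{ij})^2}{R_{ij}}, \tag{3}$$

where $\partial$ is the derivative with respect to $\operatorname{Re}v$. At $v=0$, Eq. (2) gives

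$$F_2=\frac{(2\eta\bar n\Gamma)^2}{\eta^2G+2\eta\bar nI+\bar n^2}\le4\bar n^2\,\frac{\Gamma^2}{G}. \tag{4}$$

Separable references obey $\Gamma^2\le G$ [18], so they cannot exceed $4\bar n^2$, the value reached by local homodyne detection. A good reference must be coherent between the telescopes while rarely sending photons to both. It may freely send several photons to the same telescope.

To exploit this freedom, let $c$ be a coherent mode of amplitude $\alpha$, and let $d$ be a squeezed vacuum with $\langle d^2\rangle=m=\sinh r\cosh r$ and $\langle d^\dagger d\rangle=\mu=\sinh^2r$. We choose

$$a_{1,2}=\frac{c\pm d}{\sqrt2},\qquad\alpha^2=m. \tag{5}$$

Because $a_1a_2=(c^2-d^2)/2$, the amplitude for splitting a laser pair cancels the amplitude for splitting a down-converted pair. The moments are

$$I=\frac{m+\mu}{2},\qquad\Gamma=\frac{m-\mu}{2},\qquad G=\frac{\mu^2}{2}\le\frac{m^4}{2}. \tag{6}$$

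False coincidences thus fall as the fourth power of the reference brightness. For a heralded source they fall as the second power. The cancellation takes place at the source, so loss and phase drift on the links cannot undo it.

The best pump strength makes false coincidences half as frequent as true ones, which gives $m=(\bar n/\eta)^{1/3}$. For the full thermal state and detectors that do not resolve photon number, we obtain (Sec. A)

$$F\ \ge\ \frac23\,\eta^{2/3}\bar n^{4/3}\left[1-O\!\left((\bar n/\eta)^{1/3}\right)\right]. \tag{7}$$

The error term is uniform in $v$ and in $0<\eta\le1$. The advantage over homodyne detection, and over the heralded coincidence scheme, therefore grows as $(\eta/\bar n)^{2/3}$ as the star becomes fainter. The fringe contrast tends to $\tfrac23|v|$.

A more elaborate Gaussian circuit does not improve the coincidence signal. Allow any Gaussian reference on any number of modes, each transmitted with efficiency at most $\eta$. Allow each telescope any passive network, any coherent local oscillators, and any number of detectors. Summing Eq. (3) over all detector pairs with one member at each telescope, we prove (Sec. C)

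$$F_2\ \le\ \frac23\,\eta^{2/3}\bar n^{4/3}\left[1+O\!\left((\bar n/\eta)^{2/9}\right)\right]. \tag{8}$$

One squeezer and four detectors are thus asymptotically optimal in this class, including the coefficient.

The exponent also survives when the receiver is unrestricted. Consider a Gaussian reference on a fixed number of modes, with squeezing parameters at most $r$ and transmission $\eta\le\eta_0<1$. Let the telescopes process it with one temporal mode of starlight by any local operations and classical communication. This includes multiphoton coincidences, feed-forward, and quantum gates. For sufficiently small $\eta\tanh r$, we prove (Sec. D)

$$F\ \le\ C\,\bar n^{\,4/3-c_1/\Lambda},\qquad\Lambda=\ln\frac1{\eta\tanh r}. \tag{9}$$

Here $c_1$ depends only on $\eta_0$, and $C$ depends only on $\eta_0$ and the number of modes. The exponent tends to $4/3$ for weak pumping at any nonzero loss, and also for high loss at any squeezing. If $r$ decreases as any power of $\bar n$, then $F=O(\bar n^{4/3})$.

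Table I evaluates the formulas for $\bar n=10^{-6}$ and 10 dB of loss. The optimal reference has $m\approx0.022$, or about 0.19 dB of squeezing. It gives over 300 times the information of homodyne detection, and about 4000 times that of a weakly pumped source with the heralding efficiency of Ref. [8].

| Scheme | Information per mode | In units of $\bar n^2$ |
|---|---|---|
| Local homodyne detection | $4\bar n^2$ | $4$ |
| Heralded photon, weak pump, herald efficiency $0.28$ [8] | $0.33\,\bar n^2$ | $0.33$ |
| Heralded photon, any pump, any click herald | $\le4\bar n^2$ | $\le4$ |
| Teleportation, any squeezing and gain | $\le4\bar n^2/(1-\eta)$ | $\le4.5$ |
| One Gaussian beam, split in two | $\le\max(64\bar n^2,\tfrac43\eta^{1/2}\bar n^{3/2})$ | $\le422$ |
| **Reference of Eq. (5)** | $\tfrac23\eta^{2/3}\bar n^{4/3}$ | $\mathbf{1.4\times10^3}$ |
| Ideal on-demand photon (non-Gaussian) [3] | $\eta\bar n$ | $10^5$ |

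*Table I. Calculated information at $v=0$, $\bar n=10^{-6}$, and $\eta=0.1$, with perfect mode overlap. Entries for coincidence schemes refer to $F_2$. Entries without an inequality are leading-order values.*

The scheme has two main limitations. First, it does not match an ideal on-demand photon, nor direct transmission of the starlight through equally good links, which gives $2\eta\bar n$. Second, the balance in Eq. (5) must be held to a relative accuracy of about $m$. In the example above, a 10 mrad phase error between $\alpha^2$ and $m$ costs less than 4% of the information, but any fixed error eventually restores $\bar n^2$ scaling (Sec. E).

In conclusion, replacing the herald by interference with laser light changes the sensitivity of down-conversion-based interferometric imaging from $\bar n^2$ to $\bar n^{4/3}$, and this law is optimal in the two senses of Eqs. (8) and (9). The scheme extends to arrays: dividing $a_1$ among $K$ telescopes and $a_2$ among $K$ others serves $K^2$ baselines at once, each obeying Eq. (7) with $\eta$ replaced by $\eta/K$. Our bounds leave open what general receivers can do with strong squeezing over good links, or with a number of reference modes that grows as the star fades. An experimental test would need the receiver of Ref. [8] and a source of the kind used in Refs. [16,17].

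---

## Supplementary Material

The following sections derive the results stated in the main text.

### A: Coincidence Rates and Information in the Clicks

Let $b_k$ be the received reference mode, equal to $\sqrt\eta\,a_k$ plus a vacuum term. The detectors at telescope $k$ see $(s_k\pm b_k)/\sqrt2$. The sum and difference of their photon numbers are

$$N_k=s_k^\dagger s_k+b_k^\dagger b_k,\qquad X_k=s_k^\dagger b_k+b_k^\dagger s_k .$$

Thermal moments vanish unless they contain equally many creation and annihilation operators. Hence $\langle N_1X_2\rangle=\langle X_1N_2\rangle=0$, and

$$\langle N_1N_2\rangle=\eta^2G+2\eta\bar nI+\bar n^2(1+|v|^2),\qquad\langle X_1X_2\rangle=2\eta\bar n\Gamma\operatorname{Re}v .$$

The rates $\tfrac14\langle(N_1\pm X_1)(N_2\pm X_2)\rangle$ give Eq. (2). Wick's theorem gives $\langle d^{\dagger2}d^2\rangle=m^2+2\mu^2$, so

$$G=\tfrac14\left(|\alpha^2-m|^2+2\mu^2\right). \tag{A1}$$

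Equation (6) follows, using $m^2=\mu(1+\mu)$.

We now treat click detectors, with $\bar n=\eta m^3$ and $m$ small. Let $C_{k\pm}\in\{0,1\}$ be the click indicators, and define

$$D=(C_{1+}-C_{1-})(C_{2+}-C_{2-}).$$

The Cauchy–Schwarz inequality gives $F\ge(\partial\langle D\rangle)^2/\langle D^2\rangle$. Since $D^2\le N_1N_2$,

$$\langle D^2\rangle\le\eta^2m^4\left(\tfrac32+m+2m^2\right). \tag{A2}$$

Let $\Sigma$ be the $2\times2$ coherence matrix of the starlight and $Q=\Sigma(1+\Sigma)^{-1}$. The thermal state is a sum of $j$-photon blocks $\rho_j=\det(1-Q)\,Q^{\otimes j}$, each restricted to the symmetric subspace of dimension $j+1$. From $\|Q\|\le2\bar n$ and $\|\partial Q\|\le\bar n$,

$$\|\partial\rho_j\|_1=O\!\left((j+1)^2(2\bar n)^j\right),\qquad\partial\operatorname{Tr}(\rho_1s_1^\dagger s_2)=\bar n+O(\bar n^2).$$

Let $\sigma_l$ be the $l$-photon block of the received reference. Its factorial moments satisfy

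$$\sum_l l\operatorname{Tr}\sigma_l\le2\eta m,\qquad\sum_l l(l-1)\operatorname{Tr}\sigma_l=2\eta^2(m^2+m\mu+\mu^2)\le6\eta^2m^2 .$$

In particular, $\operatorname{Tr}(\sigma_1b_2^\dagger b_1)=\eta\Gamma+O(\eta^2m^2)$.

Because $D$ conserves total photon number,

$$\partial\langle D\rangle=\sum_{j,l}\operatorname{Tr}\left[D\,(\partial\rho_j\otimes\sigma_l)\right].$$

The terms are of four kinds.

- Terms with $j=0$ or $l=0$ vanish. Reversing the sign of the empty input at telescope 1 preserves the state but exchanges the two detectors, which reverses $D$.
- For $j=l=1$, $D$ coincides with $X_1X_2$. This term equals $\eta\bar nm\,[1+O(m)]$.
- Terms with $j=1$ and $l\ge2$ sum to $O(\bar n\eta^2m^2)$.
- Terms with $j\ge2$ and $l\ge1$ sum to $O(\bar n^2\eta m)$.

Therefore $\partial\langle D\rangle=\eta^2m^4[1+O(m)]$. With Eq. (A2), this gives $F\ge\tfrac23\eta^2m^4[1-O(m)]$, which is Eq. (7).

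### B: Bounds for Other References

*Homodyne detection.* Matching quadratures of $s_1$ and $s_2$ are jointly Gaussian, with correlation coefficient $2\bar n\operatorname{Re}v/(1+2\bar n)$. At $v=0$ this gives $F=4\bar n^2/(1+2\bar n)^2$.

*Heralded photons.* A two-mode squeezer emits $k$ pairs with probability $p_k=(1-x)x^k$. Let $h_k$ be the probability that the herald accepts them. Equation (4) gives the information per pulse if the moments are weighted by acceptance:

$$\Gamma=\tfrac12\sum_kk\,p_kh_k,\qquad G=\tfrac14\sum_kk(k-1)p_kh_k=\tfrac x4\sum_kk(k+1)p_kh_{k+1}.$$

The $\bar n^2$ term in the denominator is weighted likewise, which does not affect the inequality in Eq. (4). Since $\sum_{k\ge1}p_k=x$, the Cauchy–Schwarz inequality gives

$$\Gamma^2\le\tfrac x4\sum_kk(k+1)p_kh_k .$$

A click herald has $h_{k+1}\ge h_k$, so $F_2\le4\bar n^2$ at every pump power. A number-resolving herald of efficiency $\eta_h$ has $h_{k+1}\ge(1-\eta_h)h_k$, because the extra photon may be lost. It therefore obeys $F_2\le4\bar n^2/(1-\eta_h)$.

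For a click herald with $\bar n/\eta\ll x\ll1$, the terms $k=1,2$ give $F_2\simeq2\bar n^2\eta_h/(2-\eta_h)$. This is $0.33\,\bar n^2$ at $\eta_h=0.28$.

*Teleportation.* With two-mode squeezed vacuum and gain $g$, the teleported mode is $s'=g(s_1+b_1^\dagger)-b_2$. It is thermal, and the vacuum that loss admits into $b_1$ makes its occupation $n'\ge g^2(1-\eta)$. At $v=0$, the symmetric logarithmic derivative of the state of $s'$ and $s_2$ is proportional to $s'^\dagger s_2+s_2^\dagger s'$. The quantum Fisher information is the squared slope of this observable divided by its variance, so

$$F\le\frac{4g^2\bar n^2}{n'+\bar n+2n'\bar n}\le\frac{4\bar n^2}{1-\eta}.$$

*One Gaussian beam, split in two.* A single Gaussian beam can be antibunched [19] and used in place of the GJC photon. Let it have mean amplitude $\alpha$ and centered moments $N=\langle\delta a^\dagger\delta a\rangle$ and $M=\langle\delta a^2\rangle$, where $|M|^2\le N(N+1)$. Its intensity is $I_0=|\alpha|^2+N$, and its second factorial moment is

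$$G_0=|\alpha^2+M|^2+4|\alpha|^2N+2N^2 .$$

If $N\ge I_0/4$ or $|M|\le I_0/2$, then $G_0\ge I_0^2/16$. Otherwise $|\alpha|^2\ge3I_0/4$ and $N\ge|M|^2-N^2\ge3I_0^2/16$, so $G_0\ge9I_0^3/16$. We insert $I=\Gamma=I_0/2$ and $G=G_0/4$ into Eq. (4), using the arithmetic–geometric mean inequality in the second case. The result is

$$F_2\le\max\left(64\bar n^2,\ \tfrac43\eta^{1/2}\bar n^{3/2}\right).$$

Reaching the exponent $4/3$ with this receiver thus requires light in both ports of the source beam splitter.

### C: Optimal Coefficient for Pair Coincidences

We prove that, for every $0<\zeta\le1/4$,

$$F_2\le\tfrac23(1-3\zeta)^{-5/3}\,\eta^{2/3}\bar n^{4/3}+4\bar n^2/\zeta^2 . \tag{C1}$$

The choice $\zeta=(\bar n/\eta)^{2/9}$ then gives Eq. (8).

The rate $R_{ij}$ is the mean product of the photon numbers at detector $i$ of telescope 1 and detector $j$ of telescope 2. Equation (3) is convex in the reference state, so it suffices to treat pure Gaussian sources. Such a source consists of independent squeezed vacua $d_k$, with parameters $r_k\ge0$, followed by passive optics and displacements [20].

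Up to vacuum terms, the detectors therefore see $u_is_1+b_i$ and $u_js_2+b_j$, where

$$b_l=\alpha_l+\sqrt\eta\sum_kU_{lk}d_k,\qquad U^\dagger U\le1,\qquad\sum_i|u_i|^2\le1,\qquad\sum_j|u_j|^2\le1 .$$

Here $l$ runs over the detectors of both telescopes. Define vectors with components

$$(V_l)_k=\sqrt\eta\,U_{lk}\sinh r_k,\qquad(W_l)_k=U_{lk}e^{-r_k}.$$

With a dot denoting the bilinear product, $V_i\cdot W_j=V_j\cdot W_i$. Wick's theorem and $\cosh r=\sinh r+e^{-r}$ give

$$\Gamma_{ij}\equiv\langle b_i^\dagger b_j\rangle=\alpha_i^*\alpha_j+V_i^*\cdot V_j,$$

$$\begin{aligned}G_{ij}\equiv\langle b_i^\dagger b_j^\dagger b_jb_i\rangle={}&\left|\alpha_i\alpha_j+V_i\cdot V_j+\sqrt\eta\,V_i\cdot W_j\right|^2+|\alpha_iV_j+\alpha_jV_i|^2\\&+|V_i|^2|V_j|^2+|V_i^*\cdot V_j|^2 .\end{aligned}\tag{C2}$$

Set $y_{ij}=2\bar n|u_iu_j\Gamma_{ij}|$. At $v=0$ we have $|\partial R_{ij}|\le y_{ij}$. Since $|\Gamma_{ij}|^2\le\Gamma_{ii}\Gamma_{jj}$, we also have

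$$R_{ij}\ge G_{ij}+\bar n\left(|u_i|^2\Gamma_{jj}+|u_j|^2\Gamma_{ii}\right)\ge G_{ij}+y_{ij}.$$

Pairs with $G_{ij}\ge\zeta^2|\Gamma_{ij}|^2$ contribute at most $4\bar n^2/\zeta^2$ in total.

For each remaining pair, every term of Eq. (C2) is smaller than $\zeta^2|\Gamma_{ij}|^2$. The triangle inequality gives, in turn,

$$|V_i||V_j|\le\zeta|\Gamma_{ij}|,\qquad|\alpha_i\alpha_j|\ge(1-\zeta)|\Gamma_{ij}|,\qquad\sqrt\eta\,|V_i\cdot W_j|\ge(1-3\zeta)|\Gamma_{ij}| . \tag{C3}$$

In particular, $V_i$ and $V_j$ are nonzero. Let $e_l=V_l/|V_l|$, and define $\varphi\in[0,\pi/2]$ by $\cos\varphi=|e_i^*\cdot e_j|$. Then

$$|\alpha_iV_j+\alpha_jV_i|^2\ge2|\alpha_i\alpha_j||V_i||V_j|(1-\cos\varphi)\ge(\zeta^{-1}-1)|V_i|^2|V_j|^2\sin^2\varphi .$$

Substituting into Eq. (C2) and applying the Cauchy–Schwarz inequality,

$$\frac{G_{ij}}{|V_i|^2|V_j|^2}\ge2+(\zeta^{-1}-2)\sin^2\varphi\ge2(1-2\zeta)(1+\sin\varphi)^2 . \tag{C4}$$

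Next define $S_i=\sum_{j'}|e_i\cdot W_{j'}|^2$ and $S_j=\sum_{i'}|e_j\cdot W_{i'}|^2$, each summed over the opposite telescope. They are the expectation values, in $e_i$ and $e_j$, of two positive matrices whose sum is at most the identity. The trace distance between $e_i$ and $e_j$ is $\sin\varphi$. Hence $S_i+S_j\le1+\sin\varphi$, and so $4S_iS_j\le(1+\sin\varphi)^2$.

The weights $p_{ij}=|e_i\cdot W_j|^2/S_i$ and $p'_{ij}=|e_j\cdot W_i|^2/S_j$ satisfy $\sum_jp_{ij}=\sum_ip'_{ij}=1$. Equations (C3) and (C4) now give

$$\frac{|\Gamma_{ij}|^4}{G_{ij}}\le\frac{\eta^2|V_i\cdot W_j|^2\,|V_j\cdot W_i|^2}{(1-3\zeta)^4\,G_{ij}}\le\frac{\eta^2p_{ij}p'_{ij}}{8(1-3\zeta)^5}.$$

Finally, $G+y\ge3(Gy^2/4)^{1/3}$, so

$$\frac{y_{ij}^2}{G_{ij}+y_{ij}}\le\frac{2\eta^{2/3}\bar n^{4/3}}{3(1-3\zeta)^{5/3}}\left(|u_iu_j|^2\right)^{1/3}\left(|u_i|^2p_{ij}\right)^{1/3}\left(|u_j|^2p'_{ij}\right)^{1/3}.$$

Each of the three quantities under a cube root sums to at most one over these pairs. Hölder's inequality completes the proof of Eq. (C1).

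### D: Optimal Exponent for Arbitrary Local Receivers

Fix $1/2\le\eta_0<1$ and set $c_0=\ln[108/(1-\eta_0)]$. The source is any mixture of pure $J$-mode Gaussian states with squeezing parameters at most $r$. Every mode passes through transmission $\eta\le\eta_0$ to one of the telescopes. The measurement is separable, meaning that its elements are sums or integrals of positive product operators. This class includes local operations and classical communication.

For $\Lambda\ge2c_0$ and $\bar n\le1/4$, we prove Eq. (9) with $c_1=14+2c_0/3$. The constants are not optimized, so the bound concerns scaling and is not numerically useful for Table I. Below, $C$ denotes constants that depend only on $J$ and $\eta_0$.

Additional loss is a local operation, so unequal transmissions are covered by taking $\eta$ to be the largest. Post-selection on a lossy herald is covered by assigning the herald modes to one telescope.

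The proof shows that an outcome which is rare without starlight cannot be too likely when a stellar photon arrives. It uses a form of Hadamard's three-circle inequality.

**Reduction of the source.** Fisher information is convex, and displacements can be absorbed into a separable measurement. Uniform loss commutes with passive optics. We may therefore take the received state $\sigma$ to be a product of lossy squeezed vacua in orthogonal, possibly nonlocal, modes $d_k$ [20].

Write $\lambda_k=\tanh r_k$. In vacuum units, the quadrature variances of mode $k$ are $1\mp2\eta\lambda_k/(1\pm\lambda_k)$. If $\lambda_k>1/2$, replace the pair $(\eta,\lambda_k)$ by $(3\eta\lambda_k/(1+\lambda_k),\,1/2)$. This preserves the smaller variance and reduces the larger, so the original state is a random displacement of the new one. We may thus assume

$$\lambda_k\le\tfrac12,\qquad\eta_k\le\eta_0,\qquad A_k\equiv\eta_k\lambda_k\le e^{-\Lambda}.$$

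**Norms.** Represent a bra on the reference by the entire function

$$h(z)=\langle h|e^{z\cdot d^\dagger}|0\rangle=\sum_\ell h_\ell\,\frac{z^\ell}{\sqrt{\ell!}},$$

where $\ell$ is a multi-index. For $t=(t_1,\dots,t_J)$, define $\|h\|_t^2=\sum_\ell t^\ell|h_\ell|^2$. This is the mean of $|h(z)|^2$ over independent circular Gaussians $z_k$ of variance $t_k$. A scalar subscript means that all $t_k$ are equal. The estimates below can be checked on polynomials and extended by continuity in $\|\cdot\|_{1/2}$.

We need three inequalities. First, the coefficients of a product are $(fg)_\ell=\sum_j\binom\ell j^{1/2}f_jg_{\ell-j}$. The Cauchy–Schwarz inequality gives

$$\|fg\|_t\le\|f\|_{2t}\|g\|_{2t}. \tag{D1}$$

Second, polynomials of degree at most $K\ge1$ satisfy

$$\|f\|_t\|g\|_t\le(2e)^K\|fg\|_t . \tag{D2}$$

To see this, rescale the variables so that $t=1$. Bombieri's inequality [21], in this normalization, states that $\|\tilde f\tilde g\|_1\ge\|\tilde f\|_1\|\tilde g\|_1$ for homogeneous polynomials in any number of variables. Apply it to $\tilde f=\sum_jK^{j/2}f^{(j)}(z)\,z_0^{K-j}$ and the corresponding $\tilde g$, where $f^{(j)}$ is the degree-$j$ part of $f$. Since $K^j(K-j)!\ge K!$ and $K^j(2K-j)!\le(2K)^{2K}$, we obtain

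$$K!\,\|f\|_1\|g\|_1\le(2K)^K\|fg\|_1 .$$

Equation (D2) follows from $K!\ge(K/e)^K$.

Third, let $H=\exp(\tfrac12\sum_kA_k\,\partial^2/\partial z_k^2)$. If $t_k\ge A_k$ for all $k$, then

$$\|H^{\pm1}h\|_t\le3^{J/4}\|h\|_{3t}. \tag{D3}$$

Indeed, $H^{\pm1}h(z)$ is the mean of $h$ after shifting each $z_k$ by $\sqrt{\pm A_k}\,x_k$, with $x_k$ a real standard Gaussian. The density of the shifted variable is at most $\sqrt{1+2A_k/t_k}\le\sqrt3$ times a circular Gaussian density of variance $t_k+2A_k\le3t_k$. Jensen's inequality gives Eq. (D3).

**Outcome probabilities.** Let $P(h)=\langle h|\sigma|h\rangle$ and $\nu_k=\eta_k(1-\eta_k)\lambda_k^2$. Tracing out the lost light in the coherent-state basis gives

$$P(h)=\int\prod_k\left[\frac{d^2z_k}{\pi}\sqrt{1-\lambda_k^2}\;e^{-|z_k|^2+(1-\eta_k)\lambda_k\operatorname{Re}z_k^2}\right]\left|(Hh)(\sqrt{\nu_1}z_1,\dots,\sqrt{\nu_J}z_J)\right|^2 .$$

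Each exponential lies between $e^{-3|z_k|^2/2}$ and $e^{-|z_k|^2/2}$. Therefore

$$C^{-1}\|Hh\|_{2\nu/3}^2\le P(h)\le C\|Hh\|_{2\nu}^2,\qquad(1-\eta_0)A_k^2\le\nu_k\le A_k/2 . \tag{D4}$$

From now on, set $t_k=6A_k$. The upper bound in Eq. (D4), followed by Eqs. (D3) and (D1), gives

$$P(fg)\le C\|fg\|_{3A}^2\le C\|f\|_t^2\|g\|_t^2 . \tag{D5}$$

For a bound in the other direction, put $\theta=\tfrac12(1-c_0/\Lambda)$. Then $A_k^{1-2\theta}\le(1-\eta_0)/108$, which implies

$$3t_k\le(2\nu_k/3)^\theta(1/6)^{1-\theta}.$$

Hölder's inequality for the series defining the norm, together with Eqs. (D3) and (D4), yields

$$\|h\|_t\le C\|Hh\|_{3t}\le C\|Hh\|_{2\nu/3}^\theta\|Hh\|_{1/6}^{1-\theta}\le C\,P(h)^{\theta/2}\|h\|_{1/2}^{1-\theta}. \tag{D6}$$

Now let $f$ and $g$ represent bras at different telescopes, so that their tensor product is represented by $fg$. The norm $\|\cdot\|_{1/2}$ is invariant under passive changes of modes, so $\|fg\|_{1/2}=\|f\|_{1/2}\|g\|_{1/2}$. Normalize both factors to one.

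Let $f_{\le K}$ and $g_{\le K}$ be the truncations at degree $K=\lceil4\Lambda^{-1}\ln(1/\bar n)\rceil$. Since $4t_k\le24e^{-\Lambda}\le e^{-\Lambda/2}$, each discarded tail has $\|\cdot\|_{2t}$ norm at most $e^{-\Lambda K/4}\le\bar n$. Equations (D1) and (D2) then give

$$\|f\|_t\|g\|_t\le\|f_{\le K}\|_t\|g_{\le K}\|_t+2\bar n\le(2e)^K\left(\|fg\|_t+4\bar n\right).$$

Using $(2e)^K\le2e\,\bar n^{-7/\Lambda}$ and Eq. (D6), we conclude that

$$\|f\|_t\|g\|_t\le C\bar n^{-7/\Lambda}\left[P(fg)^{\theta/2}+\bar n\right]. \tag{D7}$$

**Fisher information.** Refining a measurement cannot reduce $F$, so we take each outcome to be a product vector. Let $f_0$ and $f_1$ be the reference bras that accompany zero and one stellar photons in its factor at telescope 1. Define $g_0$ and $g_1$ likewise at telescope 2. For each outcome, set

$$P_0=P(f_0g_0),\qquad Y=\sqrt{P(f_1g_0)P(f_0g_1)},\qquad w_j=\|f_jg_j\|_{1/2}^2,\qquad w=w_0+w_1 .$$

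Completeness of the measurement implies that each $w_j$ sums over outcomes to $\sum_\ell2^{-|\ell|}=2^J$.

At $v=0$, the starlight is $\rho=(1-q)^2q^{\hat N}$, where $q=\bar n/(1+\bar n)$ and $\hat N$ is its total photon number. Its derivative is $\rho L$, where $L=(s_1^\dagger s_2+s_2^\dagger s_1)/(1+\bar n)$ commutes with $\rho$ and obeys $L^2\le\hat N^2$. By convexity, we may bound the parts with $\hat N\le1$ and $\hat N\ge2$ separately.

The part with $\hat N\ge2$ contributes at most $\operatorname{Tr}(\rho_{\ge2}L^2)=O(\bar n^2)$, by the Cauchy–Schwarz inequality. In the other part, an outcome has probability at least $(1-q)^2(P_0+2qY)$, and its derivative has magnitude at most $2q(1-q)^2Y$. Hence

$$F\le\sum_{\text{outcomes}}\min\left(2\bar nY,\ \frac{4\bar n^2Y^2}{P_0}\right)+O(\bar n^2). \tag{D8}$$

Outcomes with $w_0=0$ have $Y=0$. For the others, let $B=C\bar n^{-7/\Lambda}$ and $\xi=P_0/w$. Equations (D5) and (D7) give

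$$Y\le B\sqrt{w_0w_1}\left[(P_0/w_0)^{\theta/2}+\bar n\right]\le Bw\left(\xi^{\theta/2}+\bar n\right).$$

There are two cases.

- If $\xi\le\bar n^{4/3}$, the first entry in Eq. (D8) is at most $4Bw\,\bar n^{1+2\theta/3}$.
- If $\xi>\bar n^{4/3}$, then $\bar n\le\xi^{\theta/2}$. The second entry is at most $16B^2w\,\bar n^2\xi^{\theta-1}\le16B^2w\,\bar n^{(2+4\theta)/3}$.

In both cases the term is at most $Cw\,\bar n^{4/3-c_1/\Lambda}$. Since $w$ sums to $2^{J+1}$, Eq. (9) follows.

### E: Imbalance and Background Counts

Suppose that $\alpha^2=m(1+\kappa)$, where the small complex number $\kappa$ describes amplitude and phase errors at the source. By Eq. (A1), $G$ increases by $m^2|\kappa|^2/4$. At $m=(\bar n/\eta)^{1/3}$, Eq. (4) becomes, to leading order,

$$F_2\simeq\frac{\tfrac23\eta^{2/3}\bar n^{4/3}}{1+|\kappa|^2/(6m^2)}.$$

The $4/3$ law therefore holds for $\bar n\gtrsim\eta|\kappa|^3$. For fainter stars, $F_2$ approaches $4\bar n^2/|\kappa|^2$, which still exceeds the homodyne value by the factor $|\kappa|^{-2}$. We have assumed that the laser and squeezed beams occupy one common spectral-temporal mode. A mismatch between them would also leave part of the pair amplitude uncancelled.

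Finally, let each telescope register independent background counts of mean $\beta\ll\eta$ per gate, shared equally between its detectors. These replace $\bar n$ by $\bar n+\beta$ in the denominator of Eq. (4). Choosing $m^3=(\bar n+\beta)/\eta$ gives

$$F_2\simeq\frac23\,\frac{\eta^{2/3}\bar n^2}{(\bar n+\beta)^{2/3}}.$$

A background proportional to the stellar flux thus changes the coefficient but not the exponent.
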